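\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Fp}{\mathbb{F}_p}

\title{Aperiodic Subshifts and the Word Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jeandel proved that, on a f.g.\ group with a normally aperiodic effectively
closed subshift, the nontrivial words can be enumerated from any enumeration
of the trivial ones. This note contains:
\begin{itemize}
  \item A one-page proof of the full theorem. It uses only compactness, and
    it builds no auxiliary subshift.
  \item An extension, by the same argument, to subshifts whose normal
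    stabilizers may be infinite but are finitely generated with decidable
    word problem.
\end{itemize}
\end{abstract}

A subshift on a group $G$ is a set of colorings of $G$ described by forbidden
patterns. It is of finite type (an SFT) when finitely many patterns suffice,
and effectively closed when a program can list them. Every countable group has
a subshift on which it acts freely \cite{Gao}, and on $\mathbb{Z}^2$ this
subshift can be taken of finite type \cite{Robinson}. For a general finitely
generated (f.g.) group there are two known obstacles to such an SFT. One is
geometric and due to Cohen \cite{Cohen}: the group has at most one end. The
other is algorithmic and due to Jeandel \cite{Jeandel}. It is the subject of
this note.

\begin{theorem*}[Jeandel]
Let $G$ be a f.g.\ group with word problem $W(G)$. Suppose that some
effectively closed subshift on $G$ is normally aperiodic. Then
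$\overline{W(G)}$ is enumeration reducible to $W(G)$.

In particular $W(G)$ is decidable when $G$ is finitely, or just recursively,
presented.
\end{theorem*}

Here normal aperiodicity means that the subshift is nonempty and that none of
its points is fixed by an infinite normal subgroup.

\paragraph{}
When $G$ acts freely, the theorem comes from a simple test \cite{Jeandel}: an
element is nontrivial exactly when it fixes no point, and compactness detects
this in finite time. The later proofs that we know, by Aubrun, Barbieri and
Thomass\'e \cite{ABT} and by Barbieri and Carrasco-Vargas
\cite[Prop.~6.9]{BCV}, treat this case, for recursively presented groups.
Bitar \cite{Bitar} adapts the test to SFTs in which all points have the same
stabilizer.

Under the weaker hypothesis of the theorem the test is wrong, since a
nontrivial element may fix a whole orbit. The only proof of the full statement
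that we know is the original one, which repairs the subshift. It finds a
maximal finite normal stabilizer $H$ and passes to the subshift $Y$ of points
fixed by $H$. It then builds a second subshift $Z \subseteq H^G$, checks that
$Z$ is effectively closed, invariant and nonempty and that $H$ acts freely on
it, and runs the test on $Y \times Z$. Finally the argument is adapted to
groups that are not recursively presented, by comparing the enumeration
degrees of several forbidden languages.

Our observation is that the subshift needs no repair. Once a maximal finite
set $H$ of nontrivial periods is imposed, the test misses only the elements of
$H$, and these can be recognized directly: to certify that $g$ is nontrivial,
it is enough to see that $g$ is \emph{equal} to one of them. That is positive
information about the word problem. The subshift $Z$ and the product
disappear, $H$ can be a mere set, and the enumeration reduction is written down
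in one line, for all f.g.\ groups at once.

The emptiness test and the use of compactness to stop an increasing chain both
come from \cite{Jeandel}, and are proved again below. Drawing negative
information from maximality is the idea of Kuznetsov's theorem on simple groups
\cite{Kuznetsov}, developed for enumeration reducibility in \cite{Closure}.
Comparing $g$ with a fixed finite list is a standard way to deal with a finite
normal subgroup in word problems. Our contribution is to use this comparison
in place of the construction of a new subshift.

\paragraph{}
Section~\ref{sec:closed} gives the definitions and the emptiness test, and
Section~\ref{sec:main} proves the theorem. Neither relies on an outside result.
Section~\ref{sec:gen}, which the proof does not need, contains the extension to
infinite normal stabilizers.

\section{Effectively closed sets and their periods}
\label{sec:closed}

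\subsection{Definitions}

The notions are those of \cite{Jeandel}. Fix a finite alphabet $A$ and a
surjective morphism $\phi : \Fp \to G$, where $\Fp$ is free of rank $p$. We
write $\lambda$ for the identity of either group. The \emph{word problem} is
$W = W(G) = \ker \phi$, and $\overline{W} = \Fp \setminus W$.

\begin{defn}
We write $\overline{W} \leq_e W$ (\emph{enumeration reducibility}
\cite{FriedbergRogers}) if there is a recursively enumerable (r.e.) set
$\Gamma$ of pairs $(g,D)$, with $g \in \Fp$ and $D \subseteq \Fp$ finite, such
that
\[ g \in \overline{W} \iff (g,D) \in \Gamma \text{ for some } D \subseteq W. \]
\end{defn}

A \emph{pattern} is a map $w$ from a finite subset of $\Fp$ to $A$. A map
$y \in A^{\Fp}$ \emph{disagrees} with $w$ if $y_u \neq w_u$ for some $u$ in the
domain of $w$.

\begin{defn}
A set $X \subseteq A^G$ is \emph{effectively closed} if, for some r.e.\ set $L$
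of patterns,
\[ X = \{ x \in A^G \mid x \circ \phi \text{ disagrees with every } w \in L \}. \]
It is a \emph{subshift} if it is invariant under the action
$(gx)_t = x_{g^{-1}t}$.
\end{defn}

Such a set is compact for the product topology. SFTs are effectively closed,
since the translates of finitely many patterns can be listed.

\begin{defn}
The \emph{normal stabilizer} of $x \in A^G$ is
$N(x) = \bigcap_{h \in G} \mathrm{Stab}(hx)$. A subshift $X$ is \emph{normally
aperiodic} if it is nonempty and $N(x)$ is finite for all $x \in X$.
\end{defn}

An element $g$ lies in $N(x)$ iff every conjugate $ugu^{-1}$ fixes $x$, that is
iff $x_{ugu^{-1}t} = x_t$ for all $u,t \in G$. With $t = uv$ this reads
\begin{equation}
\label{eq:period}
g \in N(x) \iff x_{ugv} = x_{uv} \text{ for all } u,v \in G.
\end{equation}
For an effectively closed set $X$ and any subset $H \subseteq G$, put
\[ X_H = \{ x \in X \mid H \subseteq N(x) \}. \]
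By \eqref{eq:period}, $X_H$ is compact.

\subsection{The emptiness test}

\begin{proposition}
\label{prop:empty}
Let $X$ be effectively closed. There is an r.e.\ family $\mathcal{E}$ of finite
subsets of $\Fp$ such that, for every finite $R \subseteq \Fp$,
\[ X_{\phi(R)} = \emptyset \iff
   D \cup R \in \mathcal{E} \text{ for some finite } D \subseteq W. \]
\end{proposition}

\begin{proof}
Let $L$ be an r.e.\ set of patterns defining $X$. For any $R \subseteq \Fp$,
let $\Sigma(R)$ be the following list of constraints on an unknown
$y \in A^{\Fp}$:
\[
y \text{ disagrees with } w \quad (w \in L), \qquad\qquad
y_{urv} = y_{uv} \quad (r \in R,\ u,v \in \Fp).
\]
Each constraint involves finitely many coordinates. By compactness,
$\Sigma(R)$ is unsolvable iff some finite sublist is, and a finite sublist can
be checked by trying all cases. So the family $\mathcal{E}$ of finite sets $R$
with $\Sigma(R)$ unsolvable is r.e.

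The solutions of $\Sigma(W \cup R)$ are exactly the maps $x \circ \phi$ with
$x \in X_{\phi(R)}$. Indeed, the constraints with $r \in W$ say that $y$ has
the form $x \circ \phi$ (if $\phi(s) = \phi(t)$, take $u = \lambda$,
$r = st^{-1}$, $v = t$). The others then say that $x \in X$ and, by
\eqref{eq:period}, that $\phi(R) \subseteq N(x)$. Since a finite sublist of
$\Sigma(W \cup R)$ uses only finitely many elements of $W$, the equivalence
follows.
\end{proof}

\section{Normally aperiodic subshifts}
\label{sec:main}

\begin{theorem}
\label{thm:main}
If a f.g.\ group $G$ has a normally aperiodic effectively closed subshift $X$,
then $\overline{W} \leq_e W$.
\end{theorem}

\begin{proof}
Start from $H = \emptyset$, for which $X_H = X \neq \emptyset$, and add
nontrivial elements of $G$ to $H$, one at a time, for as long as this can be
done with $X_H$ staying nonempty. The process stops. Otherwise the nested
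nonempty compact sets $X_H$ would have a common point $x$, and $N(x)$ would be
infinite.

Let $H$ be the finite set reached at the end. For every $g \in G$,
\begin{equation}
\label{eq:key}
g \neq \lambda \iff g \in H \ \text{ or } \ X_{H \cup \{g\}} = \emptyset.
\end{equation}
The direct implication holds because nothing more can be added to $H$. The
converse holds because $\lambda \notin H$ and
$X_{H \cup \{\lambda\}} = X_H \neq \emptyset$.

Choose a finite $R \subseteq \Fp$ with $\phi(R) = H$. By
Proposition~\ref{prop:empty}, the equivalence \eqref{eq:key} says that the
r.e.\ set
\[
\Gamma = \bigl\{ (g, \{gh^{-1}\}) \bigm| g \in \Fp,\ h \in R \bigr\}
\ \cup\
\bigl\{ (g,D) \bigm| D \cup R \cup \{g\} \in \mathcal{E} \bigr\}
\]
is an enumeration reduction of $\overline{W}$ to $W$.
\end{proof}

\begin{cor}
If moreover $G$ is recursively presented, then its word problem is decidable.
\end{cor}

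\begin{proof}
The set $W$ is r.e., as it consists of the products of conjugates of the
relators and their inverses. Through $\Gamma$, so is $\overline{W}$.
\end{proof}

This completes the proof of the theorem stated in the introduction. It covers
strongly aperiodic SFTs, whether stabilizers are required to be trivial or only
finite.

\section{Generalizations}
\label{sec:gen}

The invariance of $X$ was never used. Finiteness of the normal stabilizers can
also be relaxed, because the elements that the test misses need only be
listable. This has no direct counterpart in the original proof, where $H$
serves as an alphabet.

\begin{proposition}
Let $X \subseteq A^G$ be nonempty and effectively closed. Suppose that, for
each $x \in X$, the group $N(x)$ is finitely generated and has decidable word
problem. Then $\overline{W} \leq_e W$.
\end{proposition}

\begin{proof}
By compactness and Zorn's lemma, there is a maximal set $K \subseteq G$ with
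$X_K \neq \emptyset$. For $x \in X_K$, maximality gives $K = N(x)$. So $K$ is a
group generated by $\phi(R)$ for some finite $R \subseteq \Fp$. As $K$ has
decidable word problem, the set $T$ of those products of elements of
$R \cup R^{-1}$ that are nontrivial in $G$ is r.e.

Normal stabilizers are subgroups, so
$X_{\phi(R \cup \{g\})} = X_{K \cup \{\phi(g)\}}$ for every $g \in \Fp$. By
maximality this set is empty iff $\phi(g) \notin K$. Therefore
\[
g \in \overline{W} \iff
gh^{-1} \in W \text{ for some } h \in T, \ \text{ or } \
X_{\phi(R \cup \{g\})} = \emptyset,
\]
and Proposition~\ref{prop:empty} turns this into an enumeration reduction as
before.
\end{proof}

For example, the obstruction persists if all normal stabilizers are cyclic.

\section*{Open Problems}

The reduction in Theorem~\ref{thm:main} depends on the finite set $R$, which we
did not compute. Some dependence on $G$ is unavoidable. With $A$ a singleton
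and $L$ empty, $X$ is normally aperiodic on both $\langle a \mid a^2 \rangle$
and $\langle a \mid a \rangle$. A reduction valid for the first group outputs
$a$, and still does so when given the larger word problem of the second.

This example does not settle the case where a finite presentation is part of
the input. Is there a single algorithm that solves the word problem of $G$,
given a finite presentation of $G$ and the forbidden patterns of a normally
aperiodic SFT on it?

\end{document}
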